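# Octonion algebras are not determined by their norms: a proof from $i^3\equiv i \pmod 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gille proved that, for an octonion algebra $C$ over a nonzero $\mathbb Q$-algebra, the torsor $\mathrm O(n_C)\to \mathrm O(n_C)/\mathrm{Aut}(C)$ is nontrivial. Hence octonion algebras over rings are not determined by their norms. We give a short algebraic proof, valid over every nonzero commutative ring, that uses no homotopy theory. A section of the torsor would produce integers $a_0,\dots,a_3$ with $\sum i\,a_i=4$ and $\sum i^3a_i=0$, which is impossible modulo $3$.

## 1. Introduction

An *octonion algebra* over a commutative ring $R$ is a unital nonassociative algebra $C$, projective of rank $8$, with a nonsingular quadratic form $n_C$ such that $n_C(xy)=n_C(x)n_C(y)$.

**Theorem.** *Let $R$ be any nonzero commutative ring and $C$ an octonion $R$-algebra. The fppf quotient $\mathrm O(n_C)/\mathrm{Aut}(C)$ is an affine scheme $\operatorname{Spec}A$, and the $\mathrm{Aut}(C)$-torsor*
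$$\mathrm O(n_C)\longrightarrow \operatorname{Spec}A$$
*is nontrivial. Consequently there is an octonion $A$-algebra that has the same norm as $C_A$ but is not isomorphic to $C_A$. That is, the map $H^1(A,\mathrm{Aut}(C))\to H^1(A,\mathrm O(n_C))$ has nontrivial kernel.*

### Previous results

Gille [G, Theorem 3.3] proved this for $\mathbb Q$-algebras $R$, answering a question of Petersson. His proof is the simplest earlier one that I know. He observes that a section would make $G_2$ a retract of $\mathrm O_8$. He excludes this by quoting $\pi_6(G_2)=\mathbb Z/3$ and $\pi_6(\mathrm{SO}_8)=0$ from the tables of homotopy groups of Lie groups. He then passes from compact to complex groups by the Cartan decomposition, and from $\mathbb C$ to other fields of characteristic zero.

Asok, Hoyois and Wendt [AHW], and Wendt [We], obtained examples of smaller dimension using $\mathbb A^1$-homotopy theory. Their method also applies in positive characteristic. Alsaody and Gille [AG] used triality to show that the algebras with the same norm as $C$ are its isotopes.

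### What is new

The contribution is the proof. We keep Gille's observation that a section gives a retraction. The nonexistence of the retraction, which is where the difficulty lies, is then proved by a direct calculation in the ring
$$\mathbb Z[L,H]/\big((L-1)^4,(H-1)^2\big).$$
No homotopy groups, comparison of ground fields, or structure theory of $G_2$ are needed. The argument is the same in every characteristic, including $2$ and $3$, so Gille's hypothesis $\mathbb Q\subset R$ disappears.

The strategy of gluing a vector bundle from a hypothetical section and contradicting a congruence is borrowed from the work of Mohan Kumar and Nori on unimodular rows (see [S]). The variety $J_m$ below is Jouanolou's affine model of projective space. Our gluing matrix is a variant of the classical map $\Sigma\mathbb{CP}^{3}\to \mathrm{SU}(4)$. The Clifford algebra isomorphism in Lemma 2 is also classical (see [AG, §3]).

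### Standard facts used

**(O)** Isomorphisms of octonion algebras preserve the norm and the conjugation $x\mapsto\bar x$, and $x(\bar xy)=\bar x(xy)=n_C(x)y$. Every octonion algebra is fppf-locally isomorphic to Zorn's algebra, recalled in §2. Over an algebraically closed field it is isomorphic to Zorn's algebra. See [LPR, §4].

**(C)** The Clifford algebra of a nonsingular quadratic space $V$ of even dimension over a field is simple. Its filtration by degree has quotients $\Lambda^jV$. See [K, IV.1.5 and IV.2.2.3].

For a smooth quasi-projective variety $X$, let $K(X)$ be the Grothendieck ring of vector bundles. It is also the Grothendieck group of coherent sheaves. We use two textbook facts about it [Wb, Chapter II, §§6 and 8].

**(K1)** If $V$ is a vector bundle of rank $m$ on $X$ and $T$ is the tautological line bundle on $\mathbb P(V)$, then $1,T,\dots,T^{m-1}$ is a $K(X)$-basis of $K(\mathbb P(V))$. If $V$ is trivial, then $(T-1)^m=0$.

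**(K2)** If $D\subset X$ is a smooth closed subvariety, then pushforward and restriction give an exact sequence $K(D)\to K(X)\to K(X\smallsetminus D)\to0$.

## 2. Two lemmas

In §§2 and 3, $k$ is an algebraically closed field. Zorn's algebra $Z$ consists of matrices with entries $\alpha,\beta\in k$ and $v,w\in k^3$, multiplied by the rule
$$
\begin{pmatrix}\alpha&v\\ w&\beta\end{pmatrix}
\begin{pmatrix}\alpha'&v'\\ w'&\beta'\end{pmatrix}
=
\begin{pmatrix}\alpha\alpha'-v\cdot w'&\alpha v'+\beta'v+w\times w'\\
\alpha'w+\beta w'+v\times v'&\beta\beta'-w\cdot v'\end{pmatrix}.
$$
Its norm is $n=v\cdot w+\alpha\beta$. Put $G=\mathrm{Aut}(Z)$.

Let $g\in \mathrm{SL}_4$ act on $(v,\alpha)\in k^4$ by $g$, and on $(w,\beta)$ by the inverse transpose $g^{-\mathsf T}$. Thus $Z=k^4\oplus(k^4)^*$ as a representation, and $\mathrm{SL}_4\subset \mathrm O(n)$. The upper left $\mathrm{SL}_3$ acts by algebra automorphisms, because $gv\times gv'=g^{-\mathsf T}(v\times v')$ for $g\in\mathrm{SL}_3$. In particular, the upper left $\mathrm{SL}_2$ lies in $G$.

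For $m\ge2$, let $J_m$ be the variety of idempotent $m\times m$ matrices $p$ of rank one, and put
$$Y_m=J_m\times\mathbb P^1 .$$
Let $L$ be the line bundle on $Y_m$ with fibres $\operatorname{im}p$, and let $H$ be the pullback of the tautological bundle of $\mathbb P^1$. We denote a bundle and its class by the same letter.

**Lemma 1.** $K(Y_m)=\mathbb Z[L,H]/\big((L-1)^m,(H-1)^2\big)$.

*Proof.* Let $W=\mathbb P(k^m)\times\mathbb P((k^m)^*)\times\mathbb P^1$, with tautological bundles $L,M,H$. By (K1),
$$K(W)=\mathbb Z[L,M,H]/\big((L-1)^m,(M-1)^m,(H-1)^2\big).$$
An idempotent is determined by its image and kernel. So $Y_m=W\smallsetminus D$, where $D$ is the divisor on which the pairing $L\otimes M\to\mathcal O$ vanishes.

This divisor is a projective bundle over $\mathbb P(k^m)\times\mathbb P^1$ with tautological bundle $M$. By (K1), every class on $D$ is therefore the restriction of a class $\xi$ on $W$. The pushforward of $\xi|_D$ is $(1-LM)\xi$. Now (K2) gives $K(Y_m)=K(W)/(1-LM)$, which is the stated ring. ∎

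Let $z$ be the coordinate on $\mathbb P^1$. A morphism $\gamma:J_m\times\mathbb G_m\to \mathrm{GL}(V)$ defines a vector bundle on $Y_m$, obtained by gluing the trivial bundles with fibre $V$ on $\{z\neq0\}$ and $\{z\ne\infty\}$ by means of $\gamma$. We orient the gluing so that the scalar function $\gamma=z$ gives $H$.

For a vector bundle $E$, put
$$\lambda(E)=\sum_j\Lambda^jE\in K(Y_m).$$

**Lemma 2.** *If $E$ is glued from a morphism $\gamma:J_m\times\mathbb G_m\to G\subset\mathrm{GL}(Z)$, then $\lambda(E)=4E^2$.*

*Proof.* For $x\in Z$, the endomorphism $(u,u')\mapsto(xu',\bar xu)$ of $Z\oplus Z$ has square $n(x)$. This gives a $G$-equivariant algebra homomorphism
$$\mathrm{Cl}(Z,n)\longrightarrow\operatorname{End}(Z\oplus Z).$$
It is bijective, since the source is simple and both sides have dimension $256$.

The source has a $G$-stable filtration with quotients $\Lambda^jZ$. The target is a sum of four copies of $Z\otimes Z$, since the polar form of $n$ identifies $Z^*$ with $Z$. Gluing these representations by means of $\gamma$ gives a filtration of $(E\otimes E)^{\oplus4}$ with quotients $\Lambda^jE$. ∎

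## 3. The congruence

**Proposition.** *No morphism of varieties $r:\mathrm{SL}_4\to G$ restricts to the inclusion on $\mathrm{SL}_2$.*

*Proof.* Suppose that $r$ exists. For $p\in J_4$ and $z\in\mathbb G_m$, the matrix
$$g(p,z)=(1-p+z^2p)\cdot\operatorname{diag}(z^{-1},z^{-1},1,1)$$
has determinant $1$. Let $E$ be the bundle of rank $8$ on $Y_4$ glued from $\gamma=r\circ g$.

Put $\varepsilon=H-1$, so that $\varepsilon^2=0$. Pullback along $(p,z)\mapsto(p,0)$ fixes $L$, kills $\varepsilon$, and makes $E$ trivial. By Lemma 1, there are therefore integers $a_i$ with
$$E=8+\varepsilon\sum_{i=0}^3a_iL^i. \tag{1}$$

**Step 1: $\sum i\,a_i=4$.** Embed $J_2$ in $J_4$ by $p\mapsto\operatorname{diag}(p,0,0)$. For $p\in J_2$ we have
$$g(p,z)=\operatorname{diag}\big(zp+z^{-1}(1-p),\,1,\,1\big)\in\mathrm{SL}_2,$$
so $\gamma=g$ there.

The trivial bundle of rank $2$ on $J_2$ is $\operatorname{im}p\oplus\ker p\cong L\oplus L^{-1}$, and $g$ acts on these summands by $z$ and $z^{-1}$. Thus the representation $k^4$ glues to a bundle of class $LH+L^{-1}H^{-1}+2$, and so does its dual.

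In $K(Y_2)$ we have $L=1+\delta$ with $\delta^2=0$. Hence
$$E|_{Y_2}=4+2(1+\delta)(1+\varepsilon)+2(1-\delta)(1-\varepsilon)=8+4\delta\varepsilon .$$
By Lemma 1, the elements $1,\delta,\varepsilon,\delta\varepsilon$ form a basis of $K(Y_2)$. Since $L^i=1+i\delta$, comparing coefficients of $\delta\varepsilon$ with (1) gives $\sum i\,a_i=4$.

**Step 2: $\sum i^3a_i=0$.** By Lemma 1,
$$K(Y_4)\otimes\mathbb Q=\mathbb Q[t,\varepsilon]/(t^4,\varepsilon^2),\qquad L=e^t .$$
For any bundle $F$, the element $\lambda(F)$ has constant term $2^{\operatorname{rank}F}$, so it is a unit of this ring. An exact sequence $0\to F'\to F\to F''\to0$ gives $\lambda(F)=\lambda(F')\lambda(F'')$, by the usual filtration of the exterior algebra. So $\lambda$ extends to a homomorphism from the additive group $K(Y_4)$ to the group of units. It sends a line bundle $N$ to $1+N$.

Equation (1) says that $E=8+\sum a_i(L^iH-L^i)$. Since $\varepsilon^2=0$, we get
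$$
\lambda(E)=2^8\prod_i\left(\frac{1+L^iH}{1+L^i}\right)^{a_i}
=256\left(1+\varepsilon\sum_i a_i\frac{L^i}{1+L^i}\right)
$$
and
$$4E^2=256\left(1+\varepsilon\sum_i a_i\frac{L^i}{4}\right).$$
These are equal by Lemma 2. Hence $\sum_i a_if(it)=0$ in $\mathbb Q[t]/(t^4)$, where
$$f(x)=\frac{e^x}{1+e^x}-\frac{e^x}{4}=\frac14-\frac{x^2}{8}-\frac{x^3}{16}+O(x^4).$$
The coefficient of $t^3$ gives $\sum i^3a_i=0$.

Since $i^3\equiv i\pmod 3$, the two steps give $4\equiv0\pmod3$, a contradiction. ∎

## 4. Proof of the Theorem

**The quotient.** For a commutative $R$-algebra $S$, let $X(S)$ be the set of pairs $(*,u)$ in which $*$ is a bilinear product on the module $C_S$, with identity element $u$, satisfying $n_C(x*y)=n_C(x)n_C(y)$. These conditions define a closed subscheme $X=\operatorname{Spec}A$ of the vector bundle $\operatorname{Hom}(C\otimes C,C)\oplus C$ over $\operatorname{Spec}R$. The universal product is an octonion $A$-algebra $C'$ with the same norm as $C_A$.

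Transporting the product of $C$ by an isometry defines a morphism $\pi:\mathrm O(n_C)\to X$. By (O), its fibre over $(*,u)$ consists of all algebra isomorphisms $C_S\to(C_S,*)$, and such isomorphisms exist fppf-locally. So $\pi$ is an $\mathrm{Aut}(C)$-torsor and $X=\mathrm O(n_C)/\mathrm{Aut}(C)$. Moreover, sections of $\pi$ are the same as isomorphisms $C_A\to C'$. It remains to show that there are none.

**There is no section.** Suppose that $s$ is a section. Since $R\neq0$, there is a homomorphism from $R$ to an algebraically closed field $k$. After this base change, we may assume that $R=k$ and $C=Z$.

The formula
$$\rho(g)=s(\pi(g))^{-1}g$$
defines a morphism $\mathrm O(n)\to G$. For $h\in G$ we have $\pi(h)=\pi(1)$, so $\rho(h)=\rho(1)h$. Thus $r=\rho(1)^{-1}\rho$ is the identity on $G$. Its restriction to $\mathrm{SL}_4$ contradicts the Proposition. ∎

## 5. An explicit example

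The Proposition also directly gives an example of the kind studied in [AHW] and [We]. Let $R\ne0$, and put
$$B=R[x_1,\dots,x_4,y_1,\dots,y_4]/(x\cdot y-1),\qquad P=\{v\in B^4: y\cdot v=0\}.$$
Then $B^4=P\oplus Bx$, and $P$ has the volume form $\det(v_1,v_2,v_3,x)$. Zorn's formula is $\mathrm{SL}_3$-invariant. Using local bases of volume $1$, it therefore defines an octonion algebra $Z(P)$ with entries $\alpha,\beta\in B$, $v\in P$ and $w\in P^*$.

**Corollary.** *The algebras $Z(P)$ and $Z(B^3)$ have isometric norms but are not isomorphic.*

*Proof.* The norm of $Z(P)$ is the hyperbolic form of the module $P\oplus B\cong B^4$, so the norms are isometric.

Suppose that $\varphi:Z(P)\to Z(B^3)$ is an isomorphism. As before, we may assume that $R=k$ is an algebraically closed field. Define $q:\mathrm{SL}_4\to\operatorname{Spec}B$ by $q(g)=(ge_4,g^{-\mathsf T}e_4)$, where $e_4$ is the last basis vector. Each $g$ restricts to a volume-preserving isomorphism $k^3\to P_{q(g)}$, and so induces an isomorphism $\tilde g:Z\to Z(P)_{q(g)}$.

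Then $\rho(g)=\varphi_{q(g)}\circ\tilde g$ is a morphism $\mathrm{SL}_4\to G$ with $\rho(h)=\rho(1)h$ for $h\in\mathrm{SL}_2$. So $\rho(1)^{-1}\rho$ contradicts the Proposition. ∎
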